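# A short proof of the Kock–Zöberlein theorem for (∞,2)-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abellán and Blom proved that the algebras over a lax-idempotent monad on an (∞,2)-category form an explicit locally full subcategory. We give a short direct proof, by treating each algebra as a quotient of a free algebra. A quotient inherits all its coherences from the free algebra, so only equations in the homotopy category have to be checked. This part of the argument works for any monad. Lax idempotence enters only through one classical calculation with a 2-cell.

## 1. Introduction

Let $(T,\eta,\mu)$ be a monad on an $(\infty,2)$-category $\mathcal X$. Write $\mathcal A=\mathrm{Alg}_T(\mathcal X)$ for its $(\infty,2)$-category of algebras and $U\colon\mathcal A\to\mathcal X$ for the forgetful functor.

A functor is a *locally fully faithful inclusion* if it is fully faithful on mapping ∞-categories and is an inclusion of path components on spaces of objects.

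**Theorem A** (Abellán–Blom [AB, Theorem A]). *Suppose that $\mu_x$ is left adjoint to $\eta_{Tx}$ for every object $x$. Then $U$ is a locally fully faithful inclusion, with the following image.*

1. *Its objects are the $x$ for which $\eta_x$ has a left adjoint $\alpha_x$ with $\alpha_x\eta_x\simeq 1_x$.*
2. *Its 1-morphisms are the $f\colon x\to y$ between such objects for which the Beck–Chevalley transformation $\alpha_y\,Tf\Rightarrow f\alpha_x$ is invertible.*

### Previous work

For ordinary 2-categories the theorem is due to Kock [K] and Zöberlein [Z]; see also Kelly–Lack [KL]. For $(\infty,2)$-categories one must also produce infinitely many coherences. The only earlier proof I know is that of [AB], which has four stages.

1. The adjunctions $\mu_x\dashv\eta_{Tx}$ are assembled into an adjunction in $\mathrm{Fun}(\mathcal X,\mathcal X)$, using a theorem of Abellán–Gagna–Haugseng [AGH] on adjoints in functor categories [AB, Lemma 4.3].
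2. Lax idempotence is reformulated in terms of a modification $T\eta\Rrightarrow\eta T$ [AB, Propositions 2.7 and 4.4].
3. Kan extensions along $\eta$ are constructed. They show that the inclusion of the expected image has a left adjoint [AB, Lemmas 5.5 and 5.6].
4. The monad of this new adjunction is identified with $T$. The theorem is then deduced from Heine's duality between monads and monadic morphisms [H], [AB, Proposition 3.4 and Theorem 5.8].

### What is new

The proof below needs none of these four stages. It also uses neither the monadicity theorem nor bar resolutions. Instead it rests on the following statement about arbitrary monads.

Let $h\mathcal X$ be the ordinary category of objects of $\mathcal X$ and equivalence classes of 1-morphisms. An *h-algebra* is an algebra for the ordinary monad that $T$ induces on $h\mathcal X$. It is thus a pair $(x,\alpha\colon Tx\to x)$ with
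$$\alpha\,\eta_x\simeq 1_x,\qquad \alpha\,T\alpha\simeq\alpha\,\mu_x .$$
An *h-map* $(x,\alpha)\to(y,\beta)$ is a 1-morphism $f\colon x\to y$ with $\beta\,Tf\simeq f\alpha$. Here $\simeq$ asserts only that some invertible 2-cell exists. A *reflection* is a 1-morphism that has a right adjoint with invertible counit.

**Theorem B.** *Let $T$ be any monad on $\mathcal X$, and let $(x,\alpha)$ be an h-algebra such that $\alpha$ is a reflection.*

*(a) There is an algebra $a\in\mathcal A$ whose underlying h-algebra is $(x,\alpha)$.*

*(b) For every such $a$ and every $b\in\mathcal A$, the functor $U\colon\mathcal A(a,b)\to\mathcal X(x,Ub)$ is fully faithful. Its essential image consists of the h-maps.*

We prove Theorem B in §3, directly from the universal property of $\mathcal A$, and deduce Theorem A in §4.

The proof is modelled on two elementary facts. An algebra structure descends to a compatible quotient, and a right adjoint is faithful when its counit is an epimorphism [M, §IV.3]. An ∞-categorical version of the first fact, for commutative algebras, appears in Liang–Zou [LZ, Corollary B.15]; we do not use it.

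## 2. Conventions

"∞-category" means $(\infty,1)$-category, and size is handled by universes. For $(\infty,2)$-categories $\mathcal Y$ and $\mathcal Z$, let $[\mathcal Y,\mathcal Z]$ be the ∞-category of functors and natural transformations. In particular, $[*,\mathcal Z]$ is the underlying ∞-category of $\mathcal Z$.

**Arrows.** Let $\mathrm{Ar}\,\mathcal Z$ be the $(\infty,2)$-category of functors $[1]\to\mathcal Z$, so that $[\mathcal Y,\mathrm{Ar}\,\mathcal Z]=[\mathcal Y\times[1],\mathcal Z]$. Its mapping ∞-categories consist of commutative squares. That is, for $r\colon p\to x$ and $r'\colon p'\to x'$,
$$(\mathrm{Ar}\,\mathcal Z)(r,r')\simeq\mathcal Z(p,p')\times_{\mathcal Z(p,x')}\mathcal Z(x,x').\tag{1}$$
This is the usual decomposition of a square into two triangles; see [R, §4].

**Modules.** The monad $T$ is an associative algebra in the monoidal ∞-category $\mathcal M=[\mathcal X,\mathcal X]$. Every ∞-category $\mathcal C$ with a left $\mathcal M$-action has an ∞-category $\mathrm{LMod}_T\,\mathcal C$ of $T$-modules [L, §4.2]. We use three immediate consequences of the definition of modules as sections of a fibration.

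- $\mathrm{LMod}_T$ preserves pullbacks of $\mathcal M$-linear functors. Such pullbacks are computed on underlying ∞-categories.
- If $\mathcal C'\subseteq\mathcal C$ is full and stable under $\mathcal M$, then $\mathrm{LMod}_T\,\mathcal C'$ is the full subcategory of modules whose underlying object lies in $\mathcal C'$.
- If $\mathcal C$ is an ordinary category, then $\mathrm{LMod}_T\,\mathcal C$ is the ordinary category of algebras for the induced monad.

**Algebras.** The $(\infty,2)$-category $\mathcal A$ is the Eilenberg–Moore object of $T$. This means that there is an equivalence
$$[\mathcal Y,\mathcal A]\simeq\mathrm{LMod}_T\,[\mathcal Y,\mathcal X]\tag{2}$$
over $[\mathcal Y,\mathcal X]$, natural in $\mathcal Y$, where $\mathcal M$ acts by postcomposition. This is the object considered in [AB]; see [H, Corollaries 5.39 and 5.41].

As for any monad, $U$ has a left adjoint $F$ with unit $\eta$. The free algebra $Fx$ is $Tx$ with action $\mu_x$. The counit $\varepsilon_a\colon FUa\to a$ lies over the action map of $a$.

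## 3. Proof of Theorem B

Functors of $(\infty,2)$-categories preserve reflections. If $r\colon p\to x$ is a reflection with right adjoint $i$, then $i^*\dashv r^*$ with invertible counit. Hence
$$r^*\colon\mathcal X(x,y)\to\mathcal X(p,y)\quad\text{is fully faithful for every }y.\tag{3}$$

Let $\mathcal Q\subseteq\mathrm{Ar}\,\mathcal X$ be the full sub-$(\infty,2)$-category of reflections, which we think of as quotient maps. Let $\mathcal Q_T\subseteq\mathrm{Ar}\,\mathcal A$ be its preimage under $U$. Consider the source functors
$$s\colon\mathcal Q\to\mathcal X,\qquad s_T\colon\mathcal Q_T\to\mathcal A .$$
By (1), the functor induced by $s$ on each mapping ∞-category is a base change of a functor of the form (3). So $s$ is locally fully faithful.

The full subcategory $[\mathcal Y,\mathcal Q]\subseteq[\mathcal Y\times[1],\mathcal X]$ is stable under $\mathcal M$. Therefore (2), applied to $\mathcal Y\times[1]$, restricts to an equivalence
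$$[\mathcal Y,\mathcal Q_T]\simeq\mathrm{LMod}_T\,[\mathcal Y,\mathcal Q].\tag{4}$$
It is natural in $\mathcal Y$ and compatible with taking sources and targets. We now apply $\mathrm{LMod}_T$ to two pullback squares.

**Step 1: $s_T$ is locally fully faithful.** Let $D$ be the walking 2-cell, and let $\partial D$ be its boundary, a parallel pair of arrows. A functor $g\colon\mathcal Z\to\mathcal W$ is locally fully faithful if and only if
$$\begin{array}{ccc}
[D,\mathcal Z]&\longrightarrow&[\partial D,\mathcal Z]\\
\downarrow&&\downarrow\\
{[D,\mathcal W]}&\longrightarrow&[\partial D,\mathcal W]
\end{array}$$
is a pullback of ∞-categories. Indeed, on spaces of objects the horizontal fibres are the spaces of 2-cells, so there the condition says exactly that $g$ is locally fully faithful. On spaces of arrows it says the same of $\mathrm{Ar}\,g$, and by (1) this follows from the statement for $g$.

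The square for $g=s$ is therefore a pullback of $\mathcal M$-linear functors. By (2) and (4), applying $\mathrm{LMod}_T$ gives the square for $g=s_T$. So that square is a pullback too.

**Step 2: lifts along $s_T$ can be constructed in homotopy categories.** The functor $[*,\mathcal Q]\to[*,\mathcal X]$ is an inclusion of path components on each mapping space. Hence
$$[*,\mathcal Q]\simeq[*,\mathcal X]\times_{h\mathcal X}h\mathcal Q .$$
Passage to homotopy categories is natural and preserves finite products, so this is a pullback of $\mathcal M$-linear functors. Applying $\mathrm{LMod}_T$ gives
$$[*,\mathcal Q_T]\simeq[*,\mathcal A]\times_{\mathrm{LMod}_T\,h\mathcal X}\mathrm{LMod}_T\,h\mathcal Q .\tag{5}$$
Moreover, $hs\colon h\mathcal Q\to h\mathcal X$ is faithful and commutes with $T$, $\eta$ and $\mu$. So the equations for an algebra or an algebra map in $h\mathcal Q$ may be checked on sources.

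**Step 3: proof of (a).** Regard $\alpha$ as an object of $\mathcal Q$. Any homotopy filling the square
$$\begin{array}{ccc}
TTx&\xrightarrow{\ \mu_x\ }&Tx\\
{\scriptstyle T\alpha}\downarrow&&\downarrow{\scriptstyle\alpha}\\
Tx&\xrightarrow{\ \alpha\ }&x
\end{array}$$
defines a morphism $T\alpha\to\alpha$ in $\mathcal Q$. On sources this morphism is $\mu_x$, which satisfies the algebra axioms. So it makes $\alpha$ an algebra in $h\mathcal Q$, lying over the underlying h-algebra of $Fx$.

By (5), this algebra and $Fx$ together define an object $Fx\to a$ of $\mathcal Q_T$. Taking targets shows that the underlying h-algebra of $a$ is the bottom row of the square, namely $(x,\alpha)$.

**Step 4: proof of (b).** Let $a$ be any algebra with underlying h-algebra $(x,\alpha)$, and let $b$ have underlying h-algebra $(y,\beta)$. Both $\varepsilon_a\colon Fx\to a$ and $1_b$ are objects of $\mathcal Q_T$. Formula (1) and the adjunction $F\dashv U$ give functors
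$$\mathcal A(a,b)\simeq\mathcal Q_T(\varepsilon_a,1_b)\xrightarrow{\ s_T\ }\mathcal A(Fx,b)\simeq\mathcal X(x,y).$$
The composite is $g\mapsto U(g\varepsilon_a)\,\eta_x$, which is $U$ by the triangle identity. It is fully faithful by Step 1.

Every 1-morphism in the image of $U$ is an h-map. Conversely, let $f\colon x\to y$ be an h-map, with transpose $\bar f\colon Fx\to b$. Then
$$U\bar f\simeq\beta\,Tf\simeq f\alpha .$$
So there is a morphism $\alpha\to 1_y$ in $\mathcal Q$ that is $U\bar f$ on sources and $f$ on targets. It is an algebra map in $h\mathcal Q$, because it is one on sources. By (5), $\bar f$ lifts to $\mathcal Q_T(\varepsilon_a,1_b)$. Thus $f$ lies in the essential image of $U$. ∎

## 4. Proof of Theorem A

What remains is classical 2-category theory. Adjunctions, and invertibility of 2-cells, are detected in the homotopy 2-category of $\mathcal X$. We work there and suppress associators and unitors. Note that whether a whiskered 2-cell $u\sigma v$ is invertible depends on $u$ and $v$ only up to $\simeq$.

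The first lemma is standard; compare [J, Lemma A1.1.1] and [RV, Lemma 2.1.11]. We include its proof for completeness.

**Lemma 1.** *Let $r\colon p\to x$ and $i\colon x\to p$ satisfy $ri\simeq 1_x$.*

*(a) If $r\dashv i$ with unit $\theta$ and counit $e$, then $e$, $r\theta$ and $\theta i$ are invertible.*

*(b) If there is a 2-cell $\theta\colon 1_p\Rightarrow ir$ with $r\theta$ and $\theta i$ invertible, then $r\dashv i$.*

*Proof.* (a) By a triangle identity, $er$ has a section. Hence so does $eri$, and therefore so does $e$. Using $ri\simeq1_x$, regard $e$ as an element of the monoid $\mathrm{End}(1_x)$. This monoid is commutative by the interchange law, so $e$ is invertible. The triangle identities give the rest.

(b) Choose an invertible $e\colon ri\Rightarrow1_x$. Then $v=ie\circ\theta i$ is invertible. After replacing $\theta$ by $v^{-1}r\circ\theta$, we have $ie\circ\theta i=1_i$. The 2-cell $u=er\circ r\theta$ is invertible, and interchange gives
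$$u\circ u=er\circ r(ie\circ\theta i)r\circ r\theta=u .$$
So $u=1_r$. ∎

From now on assume that $\mu_x\dashv\eta_{Tx}$ for every $x$. The next lemma is the calculation of Kock and Zöberlein; compare [AB, Proposition 4.6 and Lemma 5.4]. It uses the hypothesis at the single object $x$.

**Lemma 2.** *Let $\alpha\colon Tx\to x$ satisfy $\alpha\eta_x\simeq1_x$. Then $(x,\alpha)$ is an h-algebra if and only if $\alpha\dashv\eta_x$.*

*Proof.* If $\alpha\dashv\eta_x$, then $\alpha\,T\alpha$ and $\alpha\mu_x$ are both left adjoint to $T\eta_x\,\eta_x\simeq\eta_{Tx}\eta_x$. So they are equivalent.

Conversely, suppose that $\alpha\,T\alpha\simeq\alpha\mu_x$. Let $\theta$ be the unit of $\mu_x\dashv\eta_{Tx}$. By Lemma 1(a), $\mu_x\theta$ and $\theta\eta_{Tx}$ are invertible. Whiskering $\theta$ with $T\alpha$ and $T\eta_x$ gives a 2-cell
$$\nu\colon\ 1_{Tx}\simeq T\alpha\,T\eta_x\ \Longrightarrow\ T\alpha\,\eta_{Tx}\,\mu_x\,T\eta_x\simeq T\alpha\,\eta_{Tx}\simeq\eta_x\alpha .$$
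Then $\alpha\nu$ is invertible because $\alpha\,T\alpha\simeq\alpha\mu_x$. Likewise $\nu\eta_x$ is invertible because $T\eta_x\,\eta_x\simeq\eta_{Tx}\eta_x$. Lemma 1(b) gives $\alpha\dashv\eta_x$. ∎

*Proof of Theorem A.* By Lemmas 2 and 1(a), the action map of every h-algebra is a reflection. So Theorem B applies to every h-algebra. It shows that $U$ is locally fully faithful and that its image consists of the h-algebras and h-maps. By Lemma 2, the objects of the image are as stated in item 1.

For item 2, let $(x,\alpha)$ and $(y,\beta)$ be h-algebras, and let $\nu$ be the unit of $\alpha\dashv\eta_x$. The Beck–Chevalley transformation of $f\colon x\to y$ is
$$\beta\,Tf\ \overset{(\beta\,Tf)\nu}{\Longrightarrow}\ \beta\,Tf\,\eta_x\alpha\simeq\beta\eta_yf\alpha\ \Longrightarrow\ f\alpha ,$$
where the last arrow comes from the invertible counit of $\beta\dashv\eta_y$. If the composite is invertible, then $f$ is an h-map. Conversely, if $\beta\,Tf\simeq f\alpha$, then the first arrow is invertible because $\alpha\nu$ is. Hence the composite is invertible.

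It remains to show that $U$ is an inclusion. Let $a$ and $b$ be algebras over $(x,\alpha)$ and $(y,\beta)$, and let $f\colon x\to y$ be an equivalence with inverse $g$. Then $f\alpha$ and $\beta\,Tf$ are both left adjoint to $\eta_xg\simeq Tg\,\eta_y$. So $f$ is an h-map, and by symmetry so is $g$. Both therefore lift to $\mathcal A$, and the lifts are mutually inverse by local full faithfulness.

Thus $U$ identifies the space of equivalences $a\to b$ with the space of equivalences $x\to y$. This says that $U$ is an inclusion of path components on spaces of objects. ∎

## 5. Remarks

**Duals.** Applying Theorem A to $\mathcal X^{\mathrm{co}}$, $\mathcal X^{\mathrm{op}}$ and $\mathcal X^{\mathrm{coop}}$ gives the versions for oplax-idempotent monads and for lax- and oplax-idempotent comonads [AB, Theorem 5.9].

**Theorem B does not need adjoints.** It is enough to assume that precomposition with $T^n\alpha$ is fully faithful, as in (3), for every $n\ge0$. To see this, let $\mathcal Q$ consist of all arrows with that property. Replace $\mathcal M$ by its full monoidal subcategory on the powers of $T$, which does not change the ∞-categories of $T$-modules. The proof in §3 then applies verbatim.

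## References

[AB] F. Abellán and T. Blom, *Lax-idempotent monads in homotopy theory*, arXiv:2610.41904 (2026).

[AGH] F. Abellán, A. Gagna and R. Haugseng, *Straightening for lax transformations and adjunctions of (∞,2)-categories*, Selecta Math. 31 (2025), no. 4, 85.

[H] H. Heine, *A duality between monads and monadic morphisms*, arXiv:1712.00555. Numbering as cited in [AB].

[J] P. T. Johnstone, *Sketches of an Elephant*, vol. 1, Oxford University Press, 2002.

[K] A. Kock, *Monads for which structures are adjoint to units*, J. Pure Appl. Algebra 104 (1995), 41–59.

[KL] G. M. Kelly and S. Lack, *On property-like structures*, Theory Appl. Categ. 3 (1997), 213–250.

[L] J. Lurie, *Higher Algebra*, 2017.

[LZ] J. Liang and C. Zou, *Smashing, Balmer, Zariski spectra: an ideal approach*, arXiv:2607.13329 (2026).

[M] S. Mac Lane, *Categories for the Working Mathematician*, 2nd ed., Springer, 1998.

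[R] C. Rezk, *A cartesian presentation of weak n-categories*, Geom. Topol. 14 (2010), 521–571; correction, 2301–2304.

[RV] E. Riehl and D. Verity, *Elements of ∞-Category Theory*, Cambridge University Press, 2022.

[Z] V. Zöberlein, *Doctrines on 2-categories*, Math. Z. 148 (1976), 267–279.
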